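\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
{
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
}

\newcommand{\argmin}{\mathop{\rm arg\min}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{{\rm trace}}
\newcommand{\Nm}{{\rm Nm}}

\begin{document}

\title{Explicit Measurements for Affine Rank Minimization under Restricted Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a deterministic polynomial-time construction of restricted isometries for low-rank matrices with polynomially fewer measurements than matrix entries. For $n\times n$ matrices, the bound $\delta_r^{\cM}\le\delta$ is achieved with $O(\delta^{-2}r^{10/13}n^{25/13}\log^{14}n)$ measurements. To our knowledge, no explicit construction with $n^{2-c}$ measurements was known for any $c>0$, even for $r=1$. In particular, the sharp recovery condition $\delta_r^{\cM}+\theta_{r,r}^{\cM}<1$ is met by explicit maps with $o(n^2)$ measurements for all ranks up to $n^{1/10-\epsilon}$. When $n$ is a power of two, the measurements can be taken to be Pauli matrices. Applications include an explicit quantum channel that randomizes $k$ qubits in the operator norm with $(25/13+o(1))k$ key bits, and explicit channels that violate the multiplicativity of maximal output norms by a power of the dimension.
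\end{abstract}

\section{Introduction}\label{intro.sec}

Affine rank minimization is the problem of reconstructing a low-rank matrix from a few linear measurements. It is the matrix counterpart of compressed sensing, with applications ranging from system identification \cite{RFP} to quantum state tomography \cite{GLFBE}. The data are
\begin{equation}\label{eq:model}
y=\cM(X)+z,
\end{equation}
where $X\in\R^{m\times n}$ is unknown, the linear map $\cM:\R^{m\times n}\to\R^q$ is chosen by the experimenter, and $z$ is noise. The standard estimator, due to Recht, Fazel and Parrilo \cite{RFP}, is
\begin{equation}\label{eq:mini}
X_*=\argmin_Y\{\|Y\|_*:\ \cM(Y)-y\in\cB\},
\end{equation}
where $\|\cdot\|_*$ is the nuclear norm and the set $\cB$ describes the noise. Its analysis, and that of many other methods, rests on the \emph{Restricted Isometry Property} (RIP).

\begin{definition}
The restricted isometry constant $\delta_r^{\cM}$ is the least $\delta\ge0$ such that
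\[
(1-\delta)\|X\|_F^2\le\|\cM(X)\|_2^2\le(1+\delta)\|X\|_F^2
\]
whenever $X$ has rank at most $r$. The restricted orthogonality constant $\theta_{r,r}^{\cM}$ is the least $\theta\ge 0$ such that $|\langle\cM(X),\cM(Y)\rangle|\le\theta\|X\|_F\|Y\|_F$ whenever $X$ and $Y$ have rank at most $r$, $X^TY=0$ and $XY^T=0$.
\end{definition}

It is now well understood how small these constants must be. Cai and Zhang showed that
\begin{equation}\label{eq:sharp}
\delta_r^{\cM}+\theta_{r,r}^{\cM}<1
\end{equation}
is a sharp condition for exact and stable recovery \cite{CZ}, and later that $\delta_{2r}^{\cM}<1/\sqrt2$ is sharp for \eqref{eq:mini} \cite{CZ2}. A principal use of such conditions is the design of measurements \cite[Section 4]{CZ}. Random designs satisfy them with high probability: $O(r(m+n))$ Gaussian measurements suffice \cite{CP}, as do $O(rn\log^6n)$ random Pauli measurements in the square case \cite{Liu}. No efficient way is known, however, to verify that a given draw has succeeded.

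This raises the problem of finding \emph{explicit} restricted isometries, meaning ones produced by a deterministic algorithm in time polynomial in the dimensions. For sparse vectors the problem was posed by Tao \cite{Tao}. There, a coherence argument already gives strong compression \cite{DeVore}, and the effort has gone into passing the square-root bottleneck of that argument \cite{BDFKK,KM}. Much less is known for low-rank matrices; see \cite[Section 4.2]{Vandermeulen} for a recent discussion. We know of no earlier explicit map on $n\times n$ matrices that has $n^{2-c}$ measurements, for some $c>0$, and keeps even $\delta_1^{\cM}$ bounded away from $1$.

In this paper we construct such maps. For $n\times n$ matrices we obtain $\delta_r^{\cM}\le\delta$ with
\begin{equation}\label{eq:intro}
q\le C\delta^{-2}\,r^{10/13}\,n^{25/13}\log^{14}n .
\end{equation}
Thus \eqref{eq:sharp} holds with a polynomial saving in the number of measurements for every rank $r\le n^{1/10-\epsilon}$. The proof reduces the RIP for matrices to a bound on the number of edges spanned by small sets in a graph. A suitable graph comes from an incidence theorem of Zahl \cite{Zahl}, in the form given by K\"ummerle and Mixon \cite{KM}. The construction of the measurements and the reduction are the new contributions. The bound \eqref{eq:intro} remains far from the optimal order $rn$, and whether an explicit restricted isometry can reach that order is left open.

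Section \ref{main.sec} states the main results and describes the construction. Section \ref{relation.sec} compares them with other constructions, and Section \ref{application.sec} gives applications. The proofs are collected in Section \ref{proofs.sec}.

\section{Explicit Restricted Isometries}\label{main.sec}

We first fix notation. For real or complex matrices, $X^*$ is the conjugate transpose, $\langle X,Y\rangle=\tr(X^*Y)$, and $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ are the singular values. The spectral norm is $\|X\|$, and $X_{-\max(r)}$ is $X$ with its $r$ largest singular values set to zero. Logarithms are to base $2$. The letters $C,C_0,C_1$ denote absolute constants, and $f\lesssim g$ means $f\le Cg$.

For $n=2^k$, let $\cP(n)=\F_2^k\times\F_2^k$, equipped with the bilinear form
\[
[(a,b),(a',b')]=a\cdot b'+a'\cdot b .
\]
The (real) \emph{Pauli matrix} $W_\xi$ indexed by $\xi=(a,b)$ acts on the standard basis $\{e_x:x\in\F_2^k\}$ by $W_\xi e_x=(-1)^{b\cdot x}e_{x+a}$. It is a signed permutation matrix, and a tensor product of Pauli matrices is again a Pauli matrix. The $n^2$ matrices $W_\xi/\sqrt n$ form an orthonormal basis of $\C^{n\times n}$, and
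\begin{equation}\label{eq:commute}
W_g^*=\pm W_g,\qquad W_gW_\xi W_g^*=(-1)^{[g,\xi]}W_\xi .
\end{equation}
For a subspace $K\subseteq\cP(n)$, let $K^\perp$ be its orthogonal space under $[\cdot,\cdot]$, so that $|K^\perp|=n^2/|K|$. We call $K$ \emph{nondegenerate} if $K\cap K^\perp=\{0\}$. A list $\Omega$ of $q$ Pauli matrices, with repetitions allowed, defines the map
\[
\cM_\Omega(X)=\sqrt{n/q}\;\big(\langle W,X\rangle\big)_{W\in\Omega}.
\]

The following theorem is the main result of the paper.

\begin{Theorem}\label{th:main}
Let $2\le m\le n$, $r\ge1$ and $0<\delta<1$. A deterministic algorithm constructs, in time polynomial in $n$, a linear map $\cM:\R^{m\times n}\to\R^q$ with $\delta_r^{\cM}\le\delta$ and
\begin{equation}\label{eq:q}
q\le C\,\delta^{-2}\Big(\frac{r^{10}}{m}\Big)^{1/13}(\log m)^{14}\;mn .
\end{equation}
Up to a common scale factor, all coefficients of $\cM$ lie in $\{0,1,-1\}$.
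\end{Theorem}

For square matrices whose size is a power of two, Pauli measurements suffice.

\begin{Theorem}\label{th:pauli}
Let $n\ge2$ be a power of two, $r\ge1$ and $0<\delta<1$. A deterministic algorithm constructs, in time polynomial in $n$, a list $\Omega$ of $q$ Pauli matrices, with $q$ as in \eqref{eq:intro}, such that
\[
(1-\delta)\|X\|_F^2\le\|\cM_\Omega(X)\|_2^2\le(1+\delta)\|X\|_F^2
\]
for all $X\in\C^{n\times n}$ of rank at most $r$.
\end{Theorem}

Combined with the results of \cite{CZ}, Theorem \ref{th:main} gives recovery guarantees with absolute constants and no failure probability.

\begin{Theorem}\label{th:recovery}
Let $\cM$ be the map of Theorem \ref{th:main} for rank $2r$ and $\delta=1/5$. Then $\delta_r^{\cM}+\theta_{r,r}^{\cM}\le2/5$. Consider the model \eqref{eq:model} with any $X\in\R^{m\times n}$ and $\|z\|_2\le\epsilon$. If $X_*$ solves \eqref{eq:mini} with $\cB=\{w:\|w\|_2\le\eta\}$ and $\eta\ge\epsilon$, then
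\[
\|X_*-X\|_F\le3(\epsilon+\eta)+\frac{3\|X_{-\max(r)}\|_*}{\sqrt r}.
\]
In particular, every matrix of rank at most $r$ is recovered exactly in the noiseless case.
\end{Theorem}

\begin{remark}
The results are asymptotic. Because of the logarithmic factor, which we have not optimized, \eqref{eq:q} improves on $mn$ only in very large dimensions.
\end{remark}

\subsection*{The Construction}

Theorems \ref{th:main} and \ref{th:pauli} follow from a single basic construction. Its inputs are integers $r\ge1$ and $t\ge12$, and a compression ratio $R\le t^2$ which is a power of $4$. Choose a prime $p\equiv3\pmod4$ and a power $d$ of $4$ with
\begin{equation}\label{eq:par1}
r^2t^6\le p\le2r^2t^6,\qquad p^2/8<d\le p^2/2 .
\end{equation}
Such a prime exists, since every interval $[x,2x]$ with $x\ge7$ contains one \cite{Breusch}. Put $\kappa=Rd$ and $\tau=r^2t^2$, and let $N_1$ and $N_2$ be the least powers of two with
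\begin{equation}\label{eq:par2}
N_1\ge prt^2,\qquad N_2\ge\tau\sqrt{p^3\kappa}.
\end{equation}
Finally let $N=N_1N_2$ and $L=\log N$. Then $N_1\le4r^3t^8$ and $N_2\le8r^7t^{17}\sqrt R$. We shall use the consequences
\begin{equation}\label{eq:par3}
N\le32\,r^{10}t^{25}\sqrt R,\qquad \kappa\le p^3,\qquad 36N_1^2\le144p^2r^2t^4\le p^3 .
\end{equation}

The construction uses a graph, a family of subspaces, and a family of shifts.

\begin{Lemma}\label{lm:objects}
Let $J$ be a set of size $p^3$. The following can be constructed deterministically in time polynomial in $N$.
\begin{enumerate}
\item[(i)] A bipartite graph $E\subseteq\cP(N_1)\times J$ in which every $i\in\cP(N_1)$ has degree $d$, every $j\in J$ has degree $\lesssim N_1^2/p$, and all non-negative vectors $x,z$ satisfy
\begin{equation}\label{eq:graph}
\sum_{(i,j)\in E}x_iz_j\lesssim\|x\|_1\sqrt{\|z\|_1\|z\|_\infty}+\|z\|_1\sqrt{\|x\|_1\|x\|_\infty}+\frac{\|x\|_1\|z\|_1}{p}.
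\end{equation}
\item[(ii)] Nondegenerate subspaces $K_j\subseteq\cP(N_2)$, $j\in J$, with $\kappa$ elements each, such that
\begin{equation}\label{eq:bias}
\Big|\sum_{j\in J}\sum_{g\in K_j\setminus\{0\}}(-1)^{[g,\xi]}\Big|\lesssim L\sqrt{p^3\kappa}\qquad\text{for all }\xi\in\cP(N_2)\setminus\{0\}.
\end{equation}
\item[(iii)] Shifts $s_{ij}\in\cP(N_2)$, $(i,j)\in E$, such that for all $j\in J$, $g\in\cP(N_2)\setminus\{0\}$ and $h\in\cP(N_1)$,
\begin{equation}\label{eq:shift}
\Big|\sum_{i:\,(i,j)\in E}(-1)^{[g,s_{ij}]+[h,i]}\Big|\lesssim\frac{LN_1}{\sqrt p}.
\end{equation}
\end{enumerate}
\end{Lemma}

Each edge of the graph contributes one coset of measurements:
\begin{equation}\label{eq:Omega}
\Omega=\big(W_i\otimes W_\xi:\ (i,j)\in E,\ \xi\in s_{ij}+K_j^\perp\big).
\end{equation}
This is a list of $N_1^2\,d\,N_2^2/\kappa=N^2/R$ Pauli matrices of size $N\times N$.

\begin{Theorem}\label{th:base}
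For the list \eqref{eq:Omega} and every $X\in\C^{N\times N}$ with $\|X\|_*\le\sqrt r\,\|X\|_F$,
\[
\big|\,\|\cM_\Omega(X)\|_2^2-\|X\|_F^2\,\big|\le\frac{C_0L^7\sqrt R}{t}\,\|X\|_F^2 .
\]
In particular, this holds for every $X$ of rank at most $r$.
\end{Theorem}

\begin{remark}
The idea of the proof can be seen for $X=uv^*$. View $u$ and $v$ as $N_2\times N_1$ matrices. If their singular values are spread out, then \eqref{eq:bias} and \eqref{eq:shift} control the error. If instead they have low rank, the error is dominated by a bilinear form $\sum_Ex_iz_j$ whose two weight vectors are bounded in both $\ell_1$ and $\ell_\infty$. Such vectors behave like indicators of small sets, and \eqref{eq:graph} applies. The parameters are chosen so that the two ranges meet.
\end{remark}

\section{Relationship to Other Constructions}\label{relation.sec}

For sparse vectors, the standard deterministic tool is coherence. Its analogue for a list $\Omega=(W_{\xi_1},\ldots,W_{\xi_q})$ of Pauli matrices is the bias
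\[
\mu(\Omega)=\max_{g\ne0}\Big|\frac1q\sum_{l=1}^q(-1)^{[g,\xi_l]}\Big| .
\]
The next proposition shows that the resulting bound cannot certify compression even by a factor of two, and even for rank one.

\begin{Proposition}\label{pr:bias}
Every list $\Omega$ of $q$ Pauli matrices of size $n\times n$ satisfies $\delta_r^{\cM_\Omega}\le rn\,\mu(\Omega)$. If $q\le n^2/2$, then $n\,\mu(\Omega)>1$.
\end{Proposition}

In this sense the square-root bottleneck for matrices occurs already at $r=1$. For vectors, the bottleneck was first passed by Bourgain et al.\ \cite{BDFKK}, and K\"ummerle and Mixon \cite{KM} recently reached sparsity $q^{2/3-o(1)}$ with $q$ measurements. These theorems do not apply to low-rank matrices, which are not all sparse in any one basis. What we take from \cite{KM} is the graph and its edge count, Lemma \ref{lm:KM} below. The use of incidence geometry to bound bilinear forms at the square-root threshold goes back to Bourgain's two-source extractor \cite{Bourgain}. The use of small-bias sets of Pauli matrices for Frobenius norm estimates, as in \eqref{eq:mixing}, is due to Ambainis and Smith \cite{AS}.

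Several deterministic results on low-rank recovery do not involve the RIP. Forbes and Shpilka \cite{FS} recover every matrix of rank $r$ from $O(rn)$ explicit noiseless measurements by an algebraic method. Kech \cite{Kech} does so for positive semidefinite matrices by convex programming. These measurement counts are much smaller than ours, but neither result bounds $\delta_r^{\cM}$ away from $1$ uniformly in the dimension. Deterministic matrix completion \cite{BJ} applies only to incoherent matrices, and the derandomization by designs in \cite{KRT} still samples at random.

Entry sampling and other rank-one designs cannot in fact be compressive restricted isometries. Suppose that $\cM(X)=(\langle A_l,X\rangle)_{l\le q}$ with every $A_l$ of rank one. Testing on $A_l$ gives $\|A_l\|_F^2\le1+\delta_1^{\cM}$, while testing on the matrix units gives $\sum_l\|A_l\|_F^2\ge(1-\delta_1^{\cM})mn$. Hence $q\ge mn(1-\delta_1^{\cM})/(1+\delta_1^{\cM})$.

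Finally, a real map with $\delta_1^{\cM}=0$ is a sum-of-squares identity $\|\cM(uv^T)\|_2^2=\|u\|_2^2\|v\|_2^2$. The Hurwitz--Radon identities give such maps with $q=O(n^2/\log n)$. Hrube\v{s} \cite{Hrubes} found identities with $O(n^{1.62})$ squares, but they have complex coefficients and so do not control the Euclidean norm.

\section{Applications}\label{application.sec}

Since $\delta$ is arbitrary in Theorem \ref{th:main}, guarantees that assume only a small restricted isometry constant now hold for an explicit map. Examples beyond Theorem \ref{th:recovery} include the error bound for the matrix Dantzig selector \cite[Theorem 2.3]{CZ}, the convergence of singular value projection \cite{JMD}, and the absence of spurious local minima in factored matrix sensing \cite{BNS}.

In quantum state tomography, one estimates a low-rank density matrix on $k$ qubits from the expectations of Pauli observables \cite{GLFBE,Liu}. These observables agree with the matrices $W_\xi$ up to scalars of modulus one. For bounded rank, Theorem \ref{th:pauli} therefore gives a fixed list of $2^{(25/13+o(1))k}$ of the $4^k$ observables from which every such state is stably determined.

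The case $r=1$ has two further consequences. Recall that a density matrix is a positive semidefinite matrix of trace one. A list $\Omega$ of $q$ unitary $n\times n$ matrices defines the channel
\[
\Phi_\Omega(\rho)=\frac1q\sum_{W\in\Omega}W\rho W^*,
\]
which encrypts $\log n$ qubits with $\log q$ key bits. Hayden, Leung, Shor and Winter \cite{HLSW} call the channel \emph{$\delta$-randomizing} if $\|\Phi_\Omega(\rho)-I/n\|\le\delta/n$ for every density matrix $\rho$. Exact randomization needs two key bits per qubit, and they showed that random unitaries need only about one. The explicit schemes of \cite{AS} also use about one, but their guarantee is in the weaker trace norm. To our knowledge, the following is the first explicit $\delta$-randomizing channel with key rate bounded below two.

\begin{Proposition}\label{pr:random}
Let $n=2^k$, and let $\Omega$ be the list of Theorem \ref{th:pauli} for $r=1$. Then $\Phi_\Omega$ is $\delta$-randomizing, and
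\[
\log q\le\tfrac{25}{13}k+14\log k+2\log(1/\delta)+C .
\]
\end{Proposition}

For a channel $\Phi$, let $\nu_\alpha(\Phi)$ be the largest Schatten $\alpha$-norm of $\Phi(\rho)$ over all density matrices $\rho$. This quantity was once conjectured to be multiplicative under tensor products. Explicit counterexamples are given in \cite{WH,GHP,DL}, and random channels violate multiplicativity by a power of the dimension \cite{HW}. We know of no earlier explicit family in which the violation is a power of the input dimension. Winter's argument (see \cite{HW}) turns Proposition \ref{pr:random} into one.

\begin{Proposition}\label{pr:mult}
Let $\Phi$ be the channel of Proposition \ref{pr:random} with $\delta=1/2$. For $26<\alpha\le\infty$,
\[
\frac{\nu_\alpha(\Phi\otimes\Phi)}{\nu_\alpha(\Phi)^2}\ge\frac{n^{1/13-2/\alpha}}{C\log^{14}n}.
\]
\end{Proposition}

\section{Proofs}\label{proofs.sec}

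We begin with two elementary facts about Pauli matrices. We then prove Theorem \ref{th:base} from Lemma \ref{lm:objects}, prove that lemma, and deduce the remaining statements.

\begin{Lemma}\label{lm:pauli}
Let $K\subseteq\cP(n)$ be a subspace, $s\in\cP(n)$, and $Y,Y'\in\C^{n\times n}$. Then
\begin{equation}\label{eq:coset}
\frac{|K|}{n}\sum_{\xi\in s+K^\perp}|\langle W_\xi,Y\rangle|^2=\sum_{g\in K}(-1)^{[g,s]}\langle Y,W_gYW_g^*\rangle .
\end{equation}
If $K$ is nondegenerate, then
\begin{equation}\label{eq:cap}
\sum_{g\in K}|\langle Y',W_gYW_g^*\rangle|\le\sqrt{|K|}\;\|Y\|_*\|Y'\|_* .
\end{equation}
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:pauli}.}
Expanding in the Pauli basis and using \eqref{eq:commute} gives
\begin{equation}\label{eq:expand}
\langle Y',W_gYW_g^*\rangle=\frac1n\sum_{\xi}(-1)^{[g,\xi]}\,\overline{\langle W_\xi,Y'\rangle}\,\langle W_\xi,Y\rangle .
\end{equation}
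To obtain \eqref{eq:coset}, take $Y'=Y$, multiply by $(-1)^{[g,s]}$ and sum over $g\in K$.

For \eqref{eq:cap}, the singular value decomposition reduces the claim to $Y=uv^*$ and $Y'=u'v'^*$ with unit vectors $u,v,u',v'$. The summand is then $|u'^*W_gu|\,|v'^*W_gv|$. By the Cauchy--Schwarz inequality, it suffices to show that the Gram matrix of $(W_gu)_{g\in K}$ has spectral norm at most $\sqrt{|K|}$ for every unit vector $u$. Its entries are
\[
u^*W_g^*W_hu=(-1)^{[g,h]}\;u^*W_hW_g^*u .
\]
So it is the entrywise product of $H=((-1)^{[g,h]})_{g,h\in K}$ with a positive semidefinite matrix having unit diagonal. By Schur's inequality its norm is at most $\|H\|$. Nondegeneracy gives $HH^T=|K|I$, which completes the proof. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:base}.}
Assume that $\|X\|_F=1$ and $\|X\|_*\le\sqrt r$. Write $X$ as an $N_1\times N_1$ array of $N_2\times N_2$ blocks $X^{(x,y)}$, and put
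\[
X_i=\frac1{\sqrt{N_1}}\sum_{x,y}W_i(x,y)\,X^{(x,y)},\qquad i\in\cP(N_1).
\]
Then $\langle W_i\otimes W_\xi,X\rangle=\sqrt{N_1}\,\langle W_\xi,X_i\rangle$ and $\sum_i\|X_i\|_F^2=1$. Apply \eqref{eq:coset} to each coset in \eqref{eq:Omega}. With $q=N^2/R$ we have $(N/q)N_1N_2/\kappa=1/d$. Every $i$ has degree $d$, so the terms with $g=0$ add up to $1$. Therefore
\begin{equation}\label{eq:error}
\|\cM_\Omega(X)\|_2^2-1=\frac1d\sum_{(i,j)\in E}\ \sum_{g\in K_j\setminus\{0\}}(-1)^{[g,s_{ij}]}\langle X_i,W_gX_iW_g^*\rangle .
\end{equation}

We decompose this sum. By the singular value decomposition, $X=U_0V_0^*$ with $U_0,V_0\in\C^{N\times N}$ and $\|U_0\|_F^2=\|V_0\|_F^2\le\sqrt r$. Cut $U_0$ into $N_1$ blocks of $N_2$ rows, and place the blocks side by side to form an $N_2\times N_1N$ matrix $U$. Form $V$ from $V_0$ in the same way. With $\widehat W_i=W_i\otimes I_N$,
\begin{equation}\label{eq:factor}
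X_i=N_1^{-1/2}\,U\widehat W_iV^* .
\end{equation}
For $a\in\{1,2,4,\ldots,N_2\}$, let $P_a$ be the orthogonal projection onto the span of the left singular vectors of $U$ with indices in $[a,2a)$. Define $Q_b$ from $V$ in the same way. Each family has at most $L$ members and sums to the identity. Moreover,
\begin{equation}\label{eq:pieces}
{\rm rank}(P_a)\le a,\quad\|P_aU\|^2\le\frac{\sqrt r}{a},\qquad{\rm rank}(Q_b)\le b,\quad\|Q_bV\|^2\le\frac{\sqrt r}{b}.
\end{equation}
The right side of \eqref{eq:error} is thus a sum of at most $L^4$ terms, indexed by $(a,b,a',b')$, of the form
\begin{equation}\label{eq:term}
\cE=\frac1d\sum_{(i,j)\in E}\ \sum_{g\in K_j\setminus\{0\}}(-1)^{[g,s_{ij}]}\langle Y_i',W_gY_iW_g^*\rangle,
\end{equation}
where $Y_i=P_aX_iQ_b$ and $Y_i'=P_{a'}X_iQ_{b'}$. It suffices to show that $|\cE|\lesssim L^3\sqrt R/t$.

Fix $a,b,a',b'$ and put
\[
\omega=\sqrt{aa'bb'},\qquad F_g=P_{a'}W_gP_a,\qquad G_g=Q_{b'}W_gQ_b,\qquad
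S_j=\sum_{g\in K_j\setminus\{0\}}\|F_g\|_F\|G_g\|_F .
\]
Let $\lambda=L\sqrt{p^3\kappa}$. Since $\kappa=Rd$ and $d>p^2/8$,
\begin{equation}\label{eq:ratios}
\lambda/d\lesssim L\sqrt{Rp},\qquad\sqrt\kappa/d\lesssim\sqrt R/p .
\end{equation}
We have $\|F_g\|_F^2=\langle P_{a'},W_gP_aW_g^*\rangle$. Expand this by \eqref{eq:expand} and sum over $j$ and $g$. The term $\xi=0$ contributes at most $p^3\kappa\,aa'/N_2$, which is at most $\lambda aa'/\tau$ by \eqref{eq:par2}. By \eqref{eq:bias} and the Cauchy--Schwarz inequality, the other terms contribute $\lesssim\lambda\|P_a\|_F\|P_{a'}\|_F$. Hence
\begin{equation}\label{eq:mixing}
\sum_{j\in J}\sum_{g\in K_j\setminus\{0\}}\|F_g\|_F^2\lesssim\lambda\sqrt{aa'}\,\Big(1+\frac{\sqrt{aa'}}{\tau}\Big).
\end{equation}
The same bound holds for $G_g$ with $b,b'$ in place of $a,a'$. Since $(1+\sqrt{aa'}/\tau)(1+\sqrt{bb'}/\tau)\le1+3\omega/\tau$, the Cauchy--Schwarz inequality gives
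\begin{equation}\label{eq:S}
\sum_{j\in J}S_j\lesssim\lambda\Big(\sqrt\omega+\frac{\omega}{\sqrt\tau}\Big).
\end{equation}

\medskip\noindent
{\bf Case 1. $\omega\ge\tau$.}
Let $A_g=U^*F_gU$ and $B_g=V^*G_gV$. By \eqref{eq:factor},
\[
\langle Y_i',W_gY_iW_g^*\rangle=\langle X_i,F_gX_iG_g^*\rangle=\frac1{N_1}\langle B_g,\widehat W_i^*A_g\widehat W_i\rangle .
\]
By \eqref{eq:pieces},
\[
\|A_g\|_F\|B_g\|_F\le\frac r\omega\,\|F_g\|_F\|G_g\|_F .
\]
For fixed $j$ and $g\neq0$, consider the linear map
\[
A\longmapsto\sum_{i:\,(i,j)\in E}(-1)^{[g,s_{ij}]}\,\widehat W_i^*A\widehat W_i .
\]
Its domain is the orthogonal sum of the subspaces $W_h\otimes\C^{N\times N}$, $h\in\cP(N_1)$. By \eqref{eq:commute}, it acts on the subspace indexed by $h$ as multiplication by the sum in \eqref{eq:shift}. Its operator norm with respect to $\|\cdot\|_F$ is therefore $\lesssim LN_1/\sqrt p$. Summing over $i$ first in \eqref{eq:term}, and then using \eqref{eq:S} and \eqref{eq:ratios}, we get
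\[
|\cE|\lesssim\frac1{dN_1}\cdot\frac{LN_1}{\sqrt p}\cdot\frac r\omega\sum_jS_j
\lesssim\frac{L}{\sqrt p}\cdot\frac\lambda d\cdot\frac r{\sqrt\tau}
\lesssim\frac{L^2\sqrt R}{t}.
\]

\medskip\noindent
{\bf Case 2. $\omega<\tau$.}
For $k\in\{1,2,4,\ldots,N_2\}$, let $Y_{i,k}$ be the part of the singular value decomposition of $Y_i$ with indices in $[k,2k)$. Then
\[
Y_{i,k}=P_aY_{i,k}Q_b,\qquad\|Y_{i,k}\|=\sigma_k(Y_i),\qquad\|Y_{i,k}\|_*\le k\,\sigma_k(Y_i).
\]
Define $Y'_{i,k'}$ from $Y_i'$ in the same way. Fix one of the at most $L^2$ pairs $(k,k')$ and put
\[
x_i=\sigma_k(Y_i)\,\sigma_{k'}(Y_i'),\qquad z_j=\min\{kk'\sqrt\kappa,\ S_j\}.
\]
We claim that for all $i$ and $j$,
\begin{equation}\label{eq:edge}
\sum_{g\in K_j\setminus\{0\}}|\langle Y'_{i,k'},W_gY_{i,k}W_g^*\rangle|\le x_iz_j .
\end{equation}
Indeed, \eqref{eq:cap} bounds the sum by $x_i\,kk'\sqrt\kappa$. Also, each summand equals $|\langle Y'_{i,k'},F_gY_{i,k}G_g^*\rangle|$, which is at most $x_i\|F_g\|_F\|G_g\|_F$. This bounds the sum by $x_iS_j$.

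Next we estimate the two weight vectors. We have $\sum_ik\,\sigma_k(Y_i)^2\le\sum_i\|X_i\|_F^2=1$. By \eqref{eq:factor} and \eqref{eq:pieces}, $\|Y_i\|^2\le r/(N_1ab)$. The corresponding bounds hold for $Y_i'$. Together with \eqref{eq:S}, they give
\[
\|x\|_1\le\frac1{\sqrt{kk'}},\qquad\|x\|_\infty\le\frac r{N_1\omega},\qquad
\|z\|_1\lesssim\lambda\sqrt\omega,\qquad\|z\|_\infty\le kk'\sqrt\kappa .
\]
Insert these bounds in \eqref{eq:graph}. The factor $kk'$ cancels in the first term, and $\omega$ cancels in the second. Using $\omega<\tau$ and \eqref{eq:ratios},
\begin{align*}
\frac1d\sum_{(i,j)\in E}x_iz_j
&\lesssim\Big(\frac\lambda d\cdot\frac{\sqrt\kappa}{d}\Big)^{1/2}\tau^{1/4}+\frac\lambda d\sqrt{\frac r{N_1}}+\frac\lambda d\cdot\frac{\sqrt\tau}{p}\\
&\lesssim L\sqrt R\,\Big\{\Big(\frac\tau p\Big)^{1/4}+\Big(\frac{pr}{N_1}\Big)^{1/2}+\Big(\frac\tau p\Big)^{1/2}\Big\}
\lesssim\frac{L\sqrt R}{t}.
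\end{align*}
The last step uses $\tau/p\le t^{-4}$ and $pr/N_1\le t^{-2}$. By \eqref{eq:edge}, summing over $(k,k')$ gives $|\cE|\lesssim L^3\sqrt R/t$. \quad$\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{lm:objects}.}
We need two lemmas. Call distinct points $v,w\in\F_p^4$ \emph{adjacent} if $v-w$ is a zero of the quadratic form $x_1^2+x_2^2+x_3^2-x_4^2$. For $p\equiv3\pmod4$, this form has $(p-1)(p^2+1)$ nontrivial zeros. Identify $\F_p^3$ linearly with $\F_{p^3}$, let $\Nm:\F_{p^3}\to\F_p$ be the field norm, and put
\[
\mathcal V_e=\{(c,\Nm(c)+e):c\in\F_p^3\},\qquad e\in\F_p .
\]
The first lemma is Proposition 8 of \cite{KM} for at most two translates. It is deduced there from Theorem 1.8 of \cite{Zahl}.

\begin{Lemma}\label{lm:KM}
Let $p\equiv3\pmod4$ be prime and $e\in\F_p$. Every subset of $\mathcal V_0\cup\mathcal V_e$ with $s\le p^2$ points contains $\lesssim s^{3/2}$ adjacent pairs.
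\end{Lemma}

The second lemma is a standard instance of the method of pessimistic estimators \cite{Raghavan}.

\begin{Lemma}\label{lm:greedy}
For $l=1,\ldots,T$, let $v_l$ be uniformly distributed on a given finite list of rational vectors in $\R^B$. Let $\sigma>0$, and suppose that for every coordinate $\beta$ and every $l$,
\[
\mathbb E\,v_l(\beta)=0,\qquad|v_l(\beta)|\le\sigma,\qquad\sum_{l'}\mathbb E\,v_{l'}(\beta)^2\le\sigma^2 .
\]
Then one can select one vector from each list, deterministically in polynomial time, so that their sum has $\ell_\infty$ norm at most $\sigma(2+\ln(2B))$.
\end{Lemma}

To prove it, select the vectors in order. After $k$ selections, put
\[
\Psi_k=\sum_{\beta}\sum_{\pm}\exp\Big(\pm\frac1\sigma\sum_{l\le k}v_l(\beta)+\frac1{\sigma^2}\sum_{l>k}\mathbb E\,v_l(\beta)^2\Big).
\]
Then $\ln\Psi_0\le1+\ln(2B)$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, the average of $\Psi_{k+1}$ over the next list is at most $\Psi_k$. By evaluating the candidates to sufficient accuracy, we find one with $\Psi_{k+1}\le(1+1/T)\Psi_k$. At the end $\ln\Psi_T\le2+\ln(2B)$, which proves Lemma \ref{lm:greedy}.

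\medskip\noindent
{\bf Part (i).}
Take $J=\mathcal V_0$. Fix a point of $\F_p^4$, and let $c=c_0+\zeta v$, $\zeta\in\F_p$, run over a line in $\F_p^3$. Adjacency of $(c,\Nm(c)+e)$ to the fixed point imposes a polynomial equation on $\zeta$ of degree exactly $6$, with leading coefficient $-\Nm(v)^2\ne0$. So a point has at most $6$ neighbors in $\mathcal V_e$ above any one line. In particular, it has at most $6p^2$ neighbors in $J$.

Let $Z\subseteq\F_p^3$ be a union of $\ell=\lceil36N_1^2/p\rceil$ parallel lines. This is possible because $\ell\le p^2$ by \eqref{eq:par3}. For fixed $c$, the map
\[
(e,c')\longmapsto(c-c',\ \Nm(c)+e-\Nm(c'))
\]
is a bijection onto $\F_p^4$. The number of neighbors of $(c,\Nm(c)+e)$ in $J$, averaged over $e$, is thus $(p-1)(p^2+1)/p\ge2p^2/3$. Choose $e$ for which the average of this number over $c\in Z$ is at least $2p^2/3$. The number never exceeds $6p^2$, so it is at least $p^2/2$ for at least $|Z|/36\ge N_1^2$ values of $c\in Z$.

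Identify $\cP(N_1)$ with $N_1^2$ of these points $(c,\Nm(c)+e)$, and join each of them to exactly $d$ of its neighbors in $J$. This defines $E$. Every $j\in J$ has degree at most $6\ell\lesssim N_1^2/p$. All the choices can be made by enumeration in time polynomial in $p$, and $p\le N$.

Now let $I'\subseteq\cP(N_1)$ and $J'\subseteq J$ be nonempty, and put $s=\min\{|I'|,|J'|,\lfloor p^2/2\rfloor\}$. Split $I'$ and $J'$ into at most $2|I'|/s$ and $2|J'|/s$ pieces of size at most $s$. Applying Lemma \ref{lm:KM} to the union of each pair of pieces gives
\[
|E\cap(I'\times J')|\lesssim\frac{|I'||J'|}{\sqrt s}\lesssim|I'|\sqrt{|J'|}+|J'|\sqrt{|I'|}+\frac{|I'||J'|}{p}.
\]
Apply this to the level sets $I_u=\{i:x_i>u\}$ and $J_w=\{j:z_j>w\}$, and integrate over $u,w>0$. We have $\int|I_u|\,du=\|x\|_1$ and, by the Cauchy--Schwarz inequality, $\int\sqrt{|I_u|}\,du\le\sqrt{\|x\|_1\|x\|_\infty}$. The same holds for $z$, and \eqref{eq:graph} follows.

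\medskip\noindent
{\bf Part (ii).}
The number $\kappa$ is a power of $4$, and $\kappa\le N_2^2$. Let $K^0\subseteq\cP(N_2)$ consist of the pairs $(a,b)$ in which both vectors are supported on the first $\frac12\log\kappa$ coordinates. It is nondegenerate and has $\kappa$ elements.

Identify the two factors of $\cP(N_2)$ with the field $\F_{N_2}$, using a basis for the first factor and its trace-dual basis for the second. The form $[\cdot,\cdot]$ becomes ${\rm Tr}(ab'+a'b)$. The group $SL_2(\F_{N_2})$ preserves this form, acts transitively on nonzero vectors, and has fewer than $N_2^3$ elements. Let $K$ be the image of $K^0$ under a uniformly random element of this group. Then $K$ is nondegenerate, and every $\xi\neq0$ lies in $K^\perp$ with probability
\[
\pi=\frac{N_2^2/\kappa-1}{N_2^2-1}\le\frac1\kappa .
\]
The vector $v(\xi)=\kappa(\mathbf 1\{\xi\in K^\perp\}-\pi)$, indexed by $\xi\ne0$, has mean zero. Its coordinates have variance at most $\kappa$ and absolute value at most $\kappa\le\sqrt{p^3\kappa}$. Lemma \ref{lm:greedy}, with $T=p^3$ and $\sigma=\sqrt{p^3\kappa}$, selects subspaces $K_j$ whose vectors satisfy $\|\sum_jv_j\|_\infty\lesssim L\sqrt{p^3\kappa}$. Finally,
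\[
\sum_{j}\sum_{g\in K_j\setminus\{0\}}(-1)^{[g,\xi]}=\sum_j\big(\kappa\mathbf 1\{\xi\in K_j^\perp\}-1\big)=\sum_jv_j(\xi)-p^3\,\frac{\kappa-1}{N_2^2-1}.
\]
The last term has absolute value at most $p^3\kappa/N_2^2\le1$. This proves \eqref{eq:bias}.

\medskip\noindent
{\bf Part (iii).}
Treat each $j$ of positive degree separately. For every neighbor $i$ of $j$, consider the vector with coordinates $(-1)^{[g,s]+[h,i]}$, indexed by $g\neq0$ and $h$, where $s$ is uniform on $\cP(N_2)$. It has mean zero and at most $N^2$ coordinates. Apply Lemma \ref{lm:greedy} with $\sigma^2$ equal to the degree of $j$. Since $\sigma\lesssim N_1/\sqrt p$, the selected shifts satisfy \eqref{eq:shift}. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorems \ref{th:main} and \ref{th:pauli}.}
For Theorem \ref{th:pauli}, set $m=n$. Let $C_1=\max\{12,C_0\}$. For $R\in\{1,4,16,\ldots\}$, put
\[
t(R)=\big\lceil C_1\delta^{-1}(\log m)^7\sqrt R\,\big\rceil,
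\]
so that $t(R)\ge12$ and $R\le t(R)^2$. Let $R'$ be the least power of $4$ with $32r^{10}t(R')^{25}\sqrt{R'}>m$. Then $m\lesssim r^{10}\delta^{-25}(\log m)^{175}R'^{\,13}$, and so
\begin{equation}\label{eq:R}
\frac1{R'}\lesssim\delta^{-2}\Big(\frac{r^{10}}{m}\Big)^{1/13}(\log m)^{14}.
\end{equation}
If $R'=1$, measure all entries for Theorem \ref{th:main}, or all Pauli coefficients for Theorem \ref{th:pauli}. The map is an isometry, and \eqref{eq:R} gives the required bound on $q$.

Otherwise, apply Theorem \ref{th:base} with $R=R'/4$ and $t=t(R)$. By \eqref{eq:par3}, $N\le m$. Hence $C_0L^7\sqrt R/t\le\delta$, and $\cM_\Omega$ has restricted isometry constant at most $\delta$ on complex $N\times N$ matrices of rank at most $r$.

For Theorem \ref{th:main}, pad $X$ with zeros, cut it into $\lceil m/N\rceil\lceil n/N\rceil$ blocks of size $N\times N$, and apply $\cM_\Omega$ to each block. If $X$ has rank at most $r$, then so does every block. Adding the inequalities for the blocks gives $\delta_r^{\cM}\le\delta$. The number of measurements is at most $4mn/R$, and \eqref{eq:R} gives \eqref{eq:q}.

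For Theorem \ref{th:pauli}, use the $n^2/R$ Pauli matrices $W_\zeta\otimes W$ with $\zeta\in\cP(n/N)$ and $W\in\Omega$. By the orthogonality of the $W_\zeta$,
\[
\frac Rn\sum_{\zeta}\sum_{W\in\Omega}|\langle W_\zeta\otimes W,X\rangle|^2=\sum_{Y}\frac RN\sum_{W\in\Omega}|\langle W,Y\rangle|^2=\sum_Y\|\cM_\Omega(Y)\|_2^2,
\]
where $Y$ runs over the $N\times N$ blocks of $X$. The conclusion follows as before. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:recovery}.}
Write $\delta=\delta_r^{\cM}$ and $\theta=\theta_{r,r}^{\cM}$. Both are at most $\delta_{2r}^{\cM}\le1/5$; for $\theta$ this is \cite[Lemma 3.2]{CZ}. Theorem 2.2 of \cite{CZ} states that if $\delta+\theta<1$, then
\[
\|X_*-X\|_F\le\frac{\sqrt{2(1+\delta)}}{1-\delta-\theta}(\epsilon+\eta)+\frac{2\|X_{-\max(r)}\|_*}{\sqrt r}\Big(\frac{\sqrt2\,\theta}{1-\delta-\theta}+1\Big).
\]
For $\delta,\theta\le1/5$, the coefficients of $\epsilon+\eta$ and of $\|X_{-\max(r)}\|_*/\sqrt r$ are both less than $3$. \quad$\square$

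\medskip
\noindent\textbf{Proof of Proposition \ref{pr:bias}.}
Let $w(g)=q^{-1}\sum_l(-1)^{[g,\xi_l]}$. Apply \eqref{eq:coset} with $K=\cP(n)$ and $s=\xi_l$, and average over $l$. This gives
\[
\|\cM_\Omega(X)\|_2^2-\|X\|_F^2=\sum_{g\ne0}w(g)\langle X,W_gXW_g^*\rangle .
\]
By \eqref{eq:cap}, the right side has absolute value at most $n\,\mu(\Omega)\|X\|_*^2$, and the first claim follows. Parseval's identity gives $\sum_gw(g)^2\ge n^2/q$. If $q\le n^2/2$, then $\sum_{g\neq0}w(g)^2\ge1$, so $\mu(\Omega)^2\ge1/(n^2-1)$. \quad$\square$

\medskip
\noindent\textbf{Proof of Propositions \ref{pr:random} and \ref{pr:mult}.}
For unit vectors $u,v\in\C^n$,
\[
v^*\Phi_\Omega(uu^*)v=\frac1q\sum_{W\in\Omega}|v^*Wu|^2=\frac1n\|\cM_\Omega(vu^*)\|_2^2\in\Big[\frac{1-\delta}{n},\frac{1+\delta}{n}\Big].
\]
Every density matrix is a convex combination of matrices $uu^*$, so $\Phi_\Omega$ is $\delta$-randomizing. The bound on $\log q$ is \eqref{eq:intro} with $r=1$. This proves Proposition \ref{pr:random}.

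For Proposition \ref{pr:mult}, every output of $\Phi$ has trace one and spectral norm at most $2/n$. Hence $\nu_\alpha(\Phi)\le(2/n)^{1-1/\alpha}$. Let $\psi=n^{-1/2}\sum_xe_x\otimes e_x$. Each $W\in\Omega$ is real and orthogonal, so $(W\otimes W)\psi=\psi$. Thus $q$ of the $q^2$ terms averaged in $(\Phi\otimes\Phi)(\psi\psi^*)$ equal $\psi\psi^*$, and the others are positive semidefinite. It follows that $\nu_\alpha(\Phi\otimes\Phi)\ge1/q$. The ratio is therefore at least $n^{2-2/\alpha}/(4q)$, and \eqref{eq:intro} completes the proof. \quad$\square$

\end{document}
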